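\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\tfrac{\rm d}{{\rm d}t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Sharp maximal $L^p$-regularity for a quasilinear\\ coupled magneto-quasistatic model}
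\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a quasilinear magneto-quasistatic (MQS) field model which is driven by voltages applied to a set of windings. Chill, Reis and Stykel solved this model for square integrable voltages. Under their assumptions on geometry and materials, we prove maximal $L^p$-regularity in time for every $1<p<\infty$, also with power weights, and we determine exactly which data lead to this regularity. The $L^p$-norm of the currents is bounded in terms of that of the voltages with the constant $p/(2\sqrt{p-1})$, and this constant is optimal. The results follow from an abstract theorem: the maximal $L^2$-regularity theorem of Brezis extends to all $1<p<\infty$, with the same optimal constant, for every proper, convex and lower semicontinuous energy on a Hilbert space.
\end{abstract}

\section{Introduction}

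At low frequencies, the displacement current in Maxwell's equations is small compared with the conduction current. If it is dropped, and if the magnetic flux density and the electric field are written as $\nabla\times\bm A$ and $-\partial_t\bm A$, then Amp\`ere's law becomes the \emph{magneto-quasistatic} (MQS) or \emph{eddy current} equation for the vector potential $\bm A$. In a transformer or an electric machine, the field is generated by currents $\bm i$ in $m$ windings, which are in turn driven by voltages $\bm v$. Together with Kirchhoff's voltage law, this gives
\begin{subequations}\label{eq:MQS}
\begin{align}
\partial_t(\sigma\bm A)+\nabla\times\bigl(\nu(\cdot,|\nabla\times\bm A|)\,\nabla\times\bm A\bigr)&=\chi\,\bm i&&\text{in }\Omega\times(0,T],\label{eq:field}\\
\ddt\int_\Omega\chi^\top\bm A\dd\xi+R\,\bm i&=\bm v&&\text{on }(0,T].\label{eq:circuit}
\end{align}
\end{subequations}
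Here $\sigma$ is the conductivity, $\nu$ the reluctivity, $\chi$ the winding function and $R$ the resistance matrix. The system is degenerate because $\sigma$ vanishes in the insulator, and it is quasilinear because of magnetic saturation. The size of the eddy currents and the winding currents is measured by the Joule losses
\begin{equation}\label{eq:P}
P(t)=\int_\Omega\bigl|\partial_t(\sqrt\sigma\bm A)\bigr|^2\dd\xi+\bm i(t)^\top R\,\bm i(t).
\end{equation}

The linear coupled system was analyzed in \cite{NT}, and the quasilinear field equation without coupling in \cite{BLS}. For the full system, Chill, Reis and Stykel \cite[Theorem~7.1]{CRS} proved existence, uniqueness and $L^2$-regularity in time for $\bm v\in L^2$. Passivity and $L^2$-estimates of the currents were added in \cite{RS}; see \cite{KRS} for model reduction and \cite{FKRW} for a coupling with mechanics. The regularity theory in \cite{CRS,RS} rests on the theorem of Brezis \cite[Th\'eor\`eme~3.6]{Bre} for gradient systems $\dot z+\partial\varphi(z)\ni f$. This theorem comes from the energy identity and is therefore an $L^2$-result, as is its extension in \cite{AH}.

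For linear equations in Hilbert spaces, maximal $L^p$-regularity for all $1<p<\infty$ goes back to de~Simon \cite{dS}, and power weights were treated in \cite{PS}. Egert, Giesselmann and Hoffmann \cite{EGH} recently obtained explicit constants for linear contraction semigroups in space-time $L^p$-norms. For nonlinear semigroups without forcing, interpolation classes of initial values were studied in \cite{DB,CSS}. We are not aware of an earlier maximal $L^p$-regularity theorem with $p\neq2$ for general forced gradient systems, or for the quasilinear system \eqref{eq:MQS}.

In this paper we prove such a theorem. For \eqref{eq:MQS}, the central estimate is
\begin{equation}\label{eq:intro}
\|\sqrt P\|_{L^p(0,T)}\le\|\sqrt{P_0}\|_{L^p(0,T)}+\frac{p}{2\sqrt{p-1}}\,\|R^{-1/2}\bm v\|_{L^p(0,T)},\qquad 1<p<\infty,
\end{equation}
where $P_0$ denotes the losses of the solution with the same initial value and $\bm v=0$. The constant does not depend on the time horizon, the geometry or the materials, and it is the best constant with this property. We also characterize the data for which the solution has weighted $L^p$-regularity, and for $p>2$ we show that $\bm A$ is H\"older continuous in time with values in $H(\curl,\Omega)$, including the insulator.

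The proof replaces the energy by the functional which assigns to a state the integral of the $p$-th power of the speed of the unforced trajectory starting there. For linear semigroups, this functional, and the reduction of maximal regularity to a bound on its derivative, appear in \cite{EGH}. The new ingredient is a sharp bound on its gradient for nonlinear flows, which uses nothing but convexity of the energy.

Sections~\ref{sec:not} and~\ref{sec:model} fix the notation and the assumptions. Section~\ref{sec:sol} introduces weak solutions and proves their uniqueness, and Section~\ref{sec:energy} recalls the magnetic energy. The abstract theory is developed in Section~\ref{sec:abstract}. Section~\ref{sec:main} contains the main theorem and the proof that its constant is optimal.

\section{Notations and Function Spaces}\label{sec:not}

All spaces are real. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of a Hilbert space, and $r\wedge s=\min\{r,s\}$. For $1<p<\infty$ we set
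\[
p'=\frac p{p-1},\qquad C_p=\frac{p}{2\sqrt{p-1}}=\frac{\sqrt{pp'}}2 .
\]
The norm of a scalar or vector-valued function in $L^p(0,T)$ is abbreviated by $\|\cdot\|_p$ and may be infinite. The symbol $t^\alpha u$ stands for the function $t\mapsto t^\alpha u(t)$. We use Hardy's inequality
\begin{equation}\label{eq:hardy}
\Bigl\|t^{\alpha-1}\int_0^tu(s)\dd s\Bigr\|_p\le\frac1{1/p'-\alpha}\,\|t^\alpha u\|_p,\qquad u\ge0,\quad\alpha<1/p'.
\end{equation}

For a bounded Lipschitz domain $\Omega\subset\R^3$, the space $H(\curl,\Omega)$ consists of the fields in $L^2(\Omega;\R^3)$ with square integrable curl and carries the graph norm. The fields with zero tangential trace form the closed subspace $H_0(\curl,\Omega)$, which contains $\nabla H^1_0(\Omega)$.

A functional $\varphi:Z\to\R\cup\{\infty\}$ on a Hilbert space is \emph{proper} if $D(\varphi)=\{\varphi<\infty\}$ is nonempty. For convex $\varphi$, we write $(z,\eta)\in\partial\varphi$ or $\eta\in\partial\varphi(z)$ if $z\in D(\varphi)$ minimizes $\varphi-\langle\eta,\cdot\rangle$. Given a bounded linear operator $\cE:Y\to Z$ between Hilbert spaces, a convex functional $\psi$ on $Y$ is \emph{$\cE$-elliptic} if $\psi+\omega\|\cE\cdot\|^2$ has bounded sublevel sets for some $\omega\ge0$.

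\section{Model Problem and Assumptions}\label{sec:model}

We consider \eqref{eq:MQS} with vanishing tangential trace of $\bm A$ on $\partial\Omega$ and with the initial conditions
\[
\sigma\bm A(0)=\sigma\bm A_0,\qquad\int_\Omega\chi^\top\bm A(0)\dd\xi=\int_\Omega\chi^\top\bm A_0\dd\xi .
\]
The following two assumptions are those of \cite{CRS}. They are in force whenever we speak of \eqref{eq:MQS}.

\subsection{The spatial domain}

\begin{assumption}[Geometry]\label{ass:geo}
The bounded Lipschitz domain $\Omega\subset\R^3$ is simply connected. The conductor $\Omega_C$ is a connected Lipschitz domain with $\overline\Omega_C\subset\Omega$. The insulator $\Omega_I=\Omega\setminus\overline\Omega_C$ is Lipschitz regular. Its components are finitely many cavities with connected boundaries $\Gamma_1,\dots,\Gamma_J$, and one exterior component whose boundary has the two components $\partial\Omega$ and $\Gamma_{\rm ext}$.
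\end{assumption}

Let $G$ be the closed subspace of $L^2(\Omega;\R^3)$ formed by the gradients of those functions in $H^1_0(\Omega)$ which are constant on each of $\Gamma_1,\dots,\Gamma_J,\Gamma_{\rm ext}$. We set
\[
X=G^\perp\subset L^2(\Omega;\R^3),\qquad X_0=X\cap H_0(\curl,\Omega),
\]
with the norms of $L^2(\Omega;\R^3)$ and $H(\curl,\Omega)$, respectively. Every divergence-free field belongs to $X$.

\subsection{The material parameters and the data}

\begin{assumption}[Materials, windings and initial value]\label{ass:mat}\leavevmode
\begin{enumerate}[a)]
\item $\sigma=\sigma_C\one_{\Omega_C}$ with a constant $\sigma_C>0$, and $R\in\R^{m\times m}$ is symmetric and positive definite.
\item $\nu:\Omega\times[0,\infty)\to[0,\infty)$ is measurable, and $\zeta\mapsto\nu(\xi,\zeta)\zeta$ is strongly monotone with constant $m_\nu>0$ and Lipschitz continuous with constant $L_\nu$, uniformly in $\xi$.
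\item The initial value $\bm A_0$ and the columns $\chi_1,\dots,\chi_m$ of $\chi$ belong to $X$.
\end{enumerate}
\end{assumption}

The magnetic field is denoted by $\bm H(\bm F)=\nu(\cdot,|\nabla\times\bm F|)\,\nabla\times\bm F$. It depends continuously on $\bm F\in X_0$ and satisfies $\|\bm H(\bm F)\|\le L_\nu\|\nabla\times\bm F\|$.

\begin{lemma}[{\cite[Lemmas~3.3, 3.4 and~4.3]{CRS}}]\label{lem:CRS}
The space $X$ is invariant under multiplication by $\one_{\Omega_C}$, and $X_0$ is dense in $X$. There is $L_C>0$ such that, for all $\bm F,\bm F_1,\bm F_2\in X_0$,
\begin{gather*}
\|\bm F\|_X^2\le L_C\bigl(\|\one_{\Omega_C}\bm F\|_X^2+\|\nabla\times\bm F\|^2\bigr),\\
\langle\bm H(\bm F_1)-\bm H(\bm F_2),\nabla\times(\bm F_1-\bm F_2)\rangle\ge m_\nu\|\nabla\times(\bm F_1-\bm F_2)\|^2 .
\end{gather*}
\end{lemma}

\section{The Solution Concept}\label{sec:sol}

Let $Z=X\times\R^m$, and define the bounded operator $\cE:X\to Z$ by
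\[
\cE\bm F=\Bigl(\sqrt\sigma\bm F,\;R^{-1/2}\int_\Omega\chi^\top\bm F\dd\xi\Bigr).
\]
Its adjoint is $\cE^*(\eta_1,\eta_2)=\sqrt\sigma\eta_1+\chi R^{-1/2}\eta_2$.

\begin{definition}[Weak solution]\label{def:sol}
Let $\bm v\in L^1(0,T;\R^m)$. A pair $(\bm A,\bm i)$ is a \emph{weak solution} of \eqref{eq:MQS} if
\begin{enumerate}[a)]
\item $\cE\bm A\in C([0,T];Z)\cap W^{1,1}_\loc((0,T];Z)$ and $(\cE\bm A)(0)=\cE\bm A_0$;
\item $\bm A\in L^2(0,T;X_0)$ and $\bm i\in L^1_\loc((0,T];\R^m)$;
\item for almost all $t$, equation \eqref{eq:circuit} holds and
\[
\langle\partial_t(\sigma\bm A),\bm C\rangle+\langle\bm H(\bm A),\nabla\times\bm C\rangle=\langle\chi\bm i,\bm C\rangle\qquad\text{for all }\bm C\in X_0 .
\]
\end{enumerate}
\end{definition}

This is \cite[Definition~4.1]{CRS}, except that the time derivatives and $\bm i$ are only required to be locally integrable. To rewrite it, we introduce the set of stationary states with their sources,
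\[
\cS=\bigl\{(\bm F,\eta)\in X_0\times Z\;:\;\langle\bm H(\bm F),\nabla\times\bm C\rangle=\langle\eta,\cE\bm C\rangle\text{ for all }\bm C\in X_0\bigr\},
\]
which contains $(0,0)$, and the functions
\begin{equation}\label{eq:zfg}
z=\cE\bm A,\qquad f=(0,R^{-1/2}\bm v),\qquad g=\bigl(-\partial_t(\sqrt\sigma\bm A),\,R^{1/2}\bm i\bigr).
\end{equation}
Then $P=\|g\|^2$, and condition c) says that $\dot z+g=f$ and $(\bm A,g)\in\cS$ almost everywhere.

\begin{lemma}\label{lem:S}
There is $c>0$ such that all $(\bm F_1,\eta_1),(\bm F_2,\eta_2)\in\cS$ satisfy, with $\bm F=\bm F_1-\bm F_2$ and $\eta=\eta_1-\eta_2$,
\[
\langle\eta,\cE\bm F\rangle\ge0,\qquad\|\bm F\|_{X_0}^2\le c\bigl(\|\cE\bm F\|^2+\langle\eta,\cE\bm F\rangle\bigr).
\]
\end{lemma}

\begin{proof}
Testing with $\bm C=\bm F$ and using Lemma~\ref{lem:CRS} gives $\langle\eta,\cE\bm F\rangle\ge m_\nu\|\nabla\times\bm F\|^2$. Since $\|\cE\bm F\|^2\ge\sigma_C\|\one_{\Omega_C}\bm F\|^2$, the first inequality of that lemma yields the claim.
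\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
For $\bm v\in L^1(0,T;\R^m)$, system \eqref{eq:MQS} has at most one weak solution.
\end{theorem}

\begin{proof}
For two solutions, $\frac12\ddt\|z_1-z_2\|^2=-\langle g_1-g_2,z_1-z_2\rangle\le0$. Continuity at $t=0$ gives $z_1=z_2$. Hence $g_1=g_2$ and $\bm i_1=\bm i_2$, and Lemma~\ref{lem:S} gives $\bm A_1=\bm A_2$.
\end{proof}

In particular, for $\bm v\in L^2$ our weak solution is the one constructed in \cite{CRS}.

\section{The Magnetic Energy}\label{sec:energy}

The magnetic energy $E:X\to[0,\infty]$ is defined by
\[
E(\bm F)=\int_\Omega\int_0^{|\nabla\times\bm F(\xi)|}\nu(\xi,\zeta)\zeta\dd\zeta\dd\xi\quad\text{for }\bm F\in X_0,\qquad E(\bm F)=\infty\quad\text{otherwise}.
\]

\begin{proposition}[{\cite[Proposition~5.2]{CRS}}]\label{prop:E}
The functional $E$ is convex, lower semicontinuous and $\cE$-elliptic, and $D(E)=X_0$. A field $\bm J\in X$ belongs to $\partial E(\bm F)$ if and only if $\bm F\in X_0$ and $\langle\bm H(\bm F),\nabla\times\bm C\rangle=\langle\bm J,\bm C\rangle$ for all $\bm C\in X_0$.
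\end{proposition}

Thus $(\bm F,\eta)\in\cS$ if and only if $\cE^*\eta\in\partial E(\bm F)$. We measure the regularity of an initial value by how well it can be approximated by stationary states:
\begin{equation}\label{eq:K}
K(t,\bm A_0)=\inf\bigl\{\|\cE(\bm A_0-\bm F)\|+t\|\eta\|\;:\;(\bm F,\eta)\in\cS\bigr\},\qquad t>0.
\end{equation}
This is the $K$-functional of nonlinear interpolation theory \cite{DB,CSS}. It involves only the static problem. We always have $K(t,\bm A_0)\le\|\cE\bm A_0\|$. If $(\bm A_0,\eta)\in\cS$ for some $\eta$, then $K(t,\bm A_0)\le t\|\eta\|$.

\section{On Maximal $L^p$-Regularity of Abstract Gradient Systems}\label{sec:abstract}

In this section, $Z$ is an arbitrary Hilbert space and $\varphi:Z\to\R\cup\{\infty\}$ is proper, convex and lower semicontinuous. For $f\in L^1(0,T;Z)$ and $z_0\in\overline{D(\varphi)}$, we consider
\begin{equation}\label{eq:GS}
\dot z(t)+g(t)=f(t),\qquad g(t)\in\partial\varphi(z(t)),\qquad z(0)=z_0 .
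\end{equation}
A \emph{solution} is a function $z\in C([0,T];Z)\cap W^{1,1}_\loc((0,T];Z)$ which has the initial value $z_0$ and satisfies the inclusion almost everywhere, where $g=f-\dot z$. We use the following classical facts from \cite[Chapters~II and~III]{Bre}.

\begin{enumerate}[(B1)]
\item Two solutions satisfy $\|z_1(t)-z_2(t)\|\le\|z_1(0)-z_2(0)\|+\int_0^t\|f_1-f_2\|\dd s$.
\item If $f\in L^2(0,T;Z)$, then a solution exists and $t^{1/2}\dot z\in L^2(0,T;Z)$. If also $z_0\in D(\varphi)$, then $\dot z\in L^2(0,T;Z)$ and $z(t)\in D(\varphi)$ for all $t$.
\item Let $S(t)x$ be the solution with $f=0$ and initial value $x$. For $t>0$, the set $\partial\varphi(S(t)x)$ has an element of least norm. Its norm $h_x(t)$ is nonincreasing in $t$, equals $\|\ddt S(t)x\|$ almost everywhere, and satisfies
\[
h_x(t)\le\|\eta\|+\|x-y\|/t\qquad\text{for all }(y,\eta)\in\partial\varphi .
\]
\item The relation $\partial\varphi$ is maximal monotone. For $\varepsilon>0$, the Moreau envelope $\varphi_\varepsilon$ is convex and has a Lipschitz continuous gradient, and $\nabla\varphi_\varepsilon(x)\in\partial\varphi(x-\varepsilon\nabla\varphi_\varepsilon(x))$.
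\end{enumerate}

\subsection{A family of dissipation inequalities}

To a lower semicontinuous function $\theta:(0,\infty)\to[0,\infty)$ we associate
\[
\Theta(r)=\int_0^r\theta(\rho)\dd\rho,\qquad\Lambda(r)=\Bigl(\frac12\int_0^r\theta(\rho)^2\,\frac{{\rm d}\rho}\rho\Bigr)^{1/2}.
\]
Our aim is the inequality
\begin{equation}\label{eq:master}
\int_0^T\Theta(\|g\|)\dd t\le\int_0^T\Theta(h_{z_0})\dd t+\int_0^T\Lambda(\|g\|)\,\|f\|\dd t .
\end{equation}
We prove it first in a smooth finite-dimensional setting.

\begin{lemma}\label{lem:smooth}
Let $Z$ be finite-dimensional, let $\varphi\in C^\infty(Z)$ be convex with bounded Hessian, and let $\theta\ge0$ be continuous with compact support in $(0,\infty)$. Then \eqref{eq:master} holds for all $z_0\in Z$ and $f\in L^2(0,T;Z)$.
\end{lemma}

\begin{proof}
Define
\[
V(t,x)=\int_0^{T-t}\Theta\bigl(\|\nabla\varphi(S(s)x)\|\bigr)\dd s .
\]
The flow is smooth, and $\Theta$ is a $C^1$-function which vanishes near $0$. Hence $V\in C^1([0,T]\times Z)$.

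Step 1: We claim that
\begin{equation}\label{eq:gradV}
\|\nabla_xV(t,x)\|\le\Lambda(\|\nabla\varphi(x)\|).
\end{equation}
Fix $x,y_0\in Z$, and put
\[
u(s)=\nabla\varphi(S(s)x),\qquad B(s)=\nabla^2\varphi(S(s)x),\qquad y(s)=D_x\bigl(S(s)x\bigr)y_0 .
\]
The operator $B(s)$ is symmetric and positive semidefinite, and $u$ and $y$ solve the same linear equation:
\[
\dot u=-Bu,\qquad\dot y=-By .
\]
If $u(0)=0$, then $u\equiv0$ and $\nabla_xV(t,x)=0$. Otherwise $\rho=\|u\|$ never vanishes, and the unit vector $e=u/\rho$ satisfies $\langle Be,e\rangle=-\dot\rho/\rho$. Differentiation under the integral and the Cauchy--Schwarz inequality for the form $\langle B\cdot,\cdot\rangle$ give
\[
|\langle\nabla_xV(t,x),y_0\rangle|=\Bigl|\int_0^{T-t}\theta(\rho)\langle e,By\rangle\dd s\Bigr|
\le\Bigl(\int_0^{T-t}\theta(\rho)^2\langle Be,e\rangle\dd s\Bigr)^{1/2}\Bigl(\int_0^{T-t}\langle By,y\rangle\dd s\Bigr)^{1/2}.
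\]
Both integrals on the right can be evaluated:
\begin{align*}
\int_0^{T-t}\theta(\rho)^2\langle Be,e\rangle\dd s&=\int_{\rho(T-t)}^{\rho(0)}\theta(r)^2\,\frac{{\rm d}r}r\le2\Lambda(\rho(0))^2,\\
\int_0^{T-t}\langle By,y\rangle\dd s&=\tfrac12\|y_0\|^2-\tfrac12\|y(T-t)\|^2\le\tfrac12\|y_0\|^2 .
\end{align*}
This proves \eqref{eq:gradV}.

Step 2: The semigroup law gives $V(t+\delta,S(\delta)x)=V(t,x)-\int_0^\delta\Theta(\|\nabla\varphi(S(s)x)\|)\dd s$. Differentiating at $\delta=0$, we find
\[
\partial_tV(t,x)-\langle\nabla_xV(t,x),\nabla\varphi(x)\rangle=-\Theta(\|\nabla\varphi(x)\|).
\]
Along the solution of \eqref{eq:GS} we therefore have, almost everywhere,
\[
\ddt V(t,z(t))=-\Theta(\|g\|)+\langle\nabla_xV(t,z(t)),f\rangle\le-\Theta(\|g\|)+\Lambda(\|g\|)\|f\| .
\]
Since $V(T,\cdot)=0$ and $V(0,z_0)=\int_0^T\Theta(h_{z_0})\dd t$, integration yields \eqref{eq:master}.
\end{proof}

Neither the dimension nor the size of the Hessian enters \eqref{eq:master}, so the smoothness assumptions can be removed.

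\begin{proposition}\label{prop:master}
Inequality \eqref{eq:master} holds for every proper, convex and lower semicontinuous $\varphi$, every lower semicontinuous $\theta\ge0$, and all $z_0\in D(\varphi)$ and $f\in L^2(0,T;Z)$.
\end{proposition}

\begin{proof}
The function $\theta$ is the increasing limit of nonnegative continuous functions with compact support in $(0,\infty)$. By monotone convergence, we may assume that $\theta$ is such a function. Then $\Theta$ and $\Lambda$ are bounded and continuous.

Step 1: Assume that $\varphi$ has an $L$-Lipschitz gradient on $Z$. Then $z$ and $g$ are continuous. Choose an increasing sequence of finite-dimensional subspaces $Z_n$, with orthogonal projections $\Pi_n$, such that the closure of their union contains the ranges of $z$, $g$, $S(\cdot)z_0$ and $\nabla\varphi(S(\cdot)z_0)$. Let $\varphi_n$ be the convolution of $\varphi|_{Z_n}$ with a smooth probability density supported in the ball of radius $1/n$ in $Z_n$. Then $\varphi_n$ is smooth and convex, $\nabla\varphi_n$ is $L$-Lipschitz, and $\|\nabla\varphi_n-\Pi_n\nabla\varphi\|\le L/n$ on $Z_n$.

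Let $z_n$ solve \eqref{eq:GS} for $\varphi_n$ with the data $\Pi_nf$ and $\Pi_nz_0$, and let $g_n=\nabla\varphi_n(z_n)$. The function $\Pi_nz$ solves the same problem with the forcing $\Pi_nf+r_n$, where
\[
r_n=\nabla\varphi_n(\Pi_nz)-\Pi_ng,\qquad\|r_n\|\le L/n+L\|\Pi_nz-z\| .
\]
As $z$ and $g$ have compact ranges, $r_n$ and $\Pi_ng-g$ tend to $0$ uniformly. By (B1), so does $z_n-\Pi_nz$. Hence
\[
\|g_n-g\|\le L\|z_n-\Pi_nz\|+\|r_n\|+\|\Pi_ng-g\|\to0\qquad\text{uniformly on }[0,T].
\]
The same argument with $f=0$ shows that the speeds of the unforced trajectories converge uniformly. Since $\|\Pi_nf\|\le\|f\|$, we obtain \eqref{eq:master} from Lemma~\ref{lem:smooth}.

Step 2: For general $\varphi$, we use the standard convergence argument for Yosida approximations (compare \cite{CP,Bre}). Let $z_\varepsilon$ solve \eqref{eq:GS} for $\varphi_\varepsilon$ with the data $f$ and $z_0$, and let $g_\varepsilon=\nabla\varphi_\varepsilon(z_\varepsilon)$. By (B4), $\langle g_\varepsilon-g,z_\varepsilon-\varepsilon g_\varepsilon-z\rangle\ge0$. Since $\dot z_\varepsilon-\dot z=g-g_\varepsilon$, this gives
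\[
\ddt\|z_\varepsilon-z\|^2\le-2\varepsilon\langle g_\varepsilon-g,g_\varepsilon\rangle\le\varepsilon\bigl(\|g\|^2-\|g_\varepsilon\|^2\bigr).
\]
By (B2), $g\in L^2(0,T;Z)$. Therefore $z_\varepsilon\to z$ uniformly and $\|g_\varepsilon\|_2\le\|g\|_2$. It follows that $g_\varepsilon=f-\dot z_\varepsilon$ converges to $g$ weakly in $L^2(0,T;Z)$, and then strongly because of the norm bound. The same holds for $f=0$. Step~1 applies to $\varphi_\varepsilon$, and dominated convergence along an almost everywhere convergent subsequence gives \eqref{eq:master}.
\end{proof}

\subsection{Maximal $L^p$-regularity}

In analogy with \eqref{eq:K}, let $K_\varphi(t,x)=\inf\{\|x-y\|+t\|\eta\|:(y,\eta)\in\partial\varphi\}$.

\begin{theorem}[Maximal $L^p$-regularity of gradient systems]\label{thm:abstract}
Let $1<p<\infty$, $z_0\in\overline{D(\varphi)}$ and $f\in L^1(0,T;Z)\cap L^p_\loc((0,T];Z)$. Then \eqref{eq:GS} has a unique solution, and it belongs to $W^{1,p}_\loc((0,T];Z)$. With $h=h_{z_0}$ and $\Phi(t)=\int_0^t\|f\|\dd s$, it satisfies
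\begin{align}
\|g\|_p&\le\|h\|_p+C_p\|f\|_p,\label{eq:sharp}\\
\|t^\alpha g\|_p&\le c_{p,\alpha}\bigl(\|t^\alpha h\|_p+\|t^\alpha f\|_p+\|t^{\alpha-1}\Phi\|_p\bigr)&&\text{for all }\alpha\ge0,\label{eq:weighted}\\
t\,h(t)&\le K_\varphi(t,z_0)\le\int_0^t\bigl(\|\dot z\|+\|g\|\bigr)\dd s&&\text{for all }t\in(0,T],\label{eq:trace}
\end{align}
where $c_{p,\alpha}$ depends only on $p$ and $\alpha$.
\end{theorem}

\begin{proof}
Uniqueness follows from (B1). In Steps~1 and~2 we assume that $z_0\in D(\varphi)$ and that $f$ is bounded.

Step 1: For $M>0$, take $\theta(\rho)=p\rho^{p-1}\one_{(0,M)}(\rho)$. Then $\Theta(r)=(r\wedge M)^p$ and $\Lambda(r)=C_p(r\wedge M)^{p-1}$, so that Proposition~\ref{prop:master} gives
\begin{equation}\label{eq:trunc}
\int_0^T(\|g\|\wedge M)^p\dd t\le\int_0^T(h\wedge M)^p\dd t+C_p\int_0^T(\|g\|\wedge M)^{p-1}\|f\|\dd t .
\end{equation}
Let $N<\infty$ be the $L^p$-norm of $\|g\|\wedge M$. By H\"older's inequality, $N^p\le\|h\|_p^p+C_pN^{p-1}\|f\|_p$. Either $N\le\|h\|_p$, or division by $N^{p-1}$ yields $N\le\|h\|_p+C_p\|f\|_p$. Letting $M\to\infty$ proves \eqref{eq:sharp}. By (B2), both \eqref{eq:sharp} and \eqref{eq:trunc} also apply on every subinterval of $[0,T]$, for every exponent in $(1,\infty)$.

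Step 2: We show that, for $0<\tau\le T$,
\begin{equation}\label{eq:local}
\|g\|_{L^p(\tau/2,\tau)}\le\tau^{1/p}\Bigl(\sqrt2\,h(\tau/4)+\frac{16}\tau\,\Phi(\tau/2)\Bigr)+C_p\|f\|_{L^p(\tau/4,\tau)} .
\end{equation}
Put $a=\tau/4$, $b=\tau/2$ and $M=\essinf_{(a,b)}\|g\|<\infty$. By (B1), $\|z(a)-S(a)z_0\|\le\Phi(a)$. Hence (B3) with $y=S(a)z_0$ gives $h_{z(a)}(t)\le h(a)+\Phi(a)/t$. If $M>0$, we apply \eqref{eq:trunc} with exponent $2$ on $[a,b]$. Since $C_2=1$ and $\int_0^\infty\bigl((\Phi(a)/t)\wedge M\bigr)^2\dd t=2M\Phi(a)$, we obtain
\[
(b-a)M^2\le2(b-a)h(a)^2+4M\Phi(a)+M\bigl(\Phi(b)-\Phi(a)\bigr)\le2(b-a)h(a)^2+4M\Phi(b).
\]
In any case, therefore, $M\le\sqrt2\,h(a)+4\Phi(b)/(b-a)$.

Given $\varepsilon>0$, choose $s\in(a,b)$ with $g(s)\in\partial\varphi(z(s))$ and $\|g(s)\|\le M+\varepsilon$. By (B3), $h_{z(s)}\le M+\varepsilon$. Applying \eqref{eq:sharp} on $[s,\tau]$ and letting $\varepsilon\to0$ proves \eqref{eq:local}.

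Step 3: For general data, let $z_n$ be the solution with the initial value $S(1/n)z_0\in D(\varphi)$ and the forcing $f_n=f\one_{\{\|f\|\le n\}}$, and let $g_n=f_n-\dot z_n$. The unforced speed for this initial value is $h(t+1/n)\le h(t)$, and $\|f_n\|\le\|f\|$. Thus $g_n$ satisfies \eqref{eq:sharp} and \eqref{eq:local} with the right-hand sides formed from the original data.

By (B1), $z_n$ converges uniformly to some $z$ with $z(0)=z_0$. By \eqref{eq:local}, $g_n$ and $\dot z_n$ are bounded in $L^p(\delta,T;Z)$ for each $\delta>0$. Hence $z\in W^{1,p}(\delta,T;Z)$, and $g_n$ converges weakly in $L^p(\delta,T;Z)$ to $g=f-\dot z$. Weak lower semicontinuity of the norms gives \eqref{eq:sharp} and \eqref{eq:local} for $g$.

For $(y,\eta)\in\partial\varphi$ and $0<t_0<t_1\le T$, the inequality $\int_{t_0}^{t_1}\langle g_n-\eta,z_n-y\rangle\dd t\ge0$ passes to the limit. At every Lebesgue point $t$ of $g$ we conclude that $\langle g(t)-\eta,z(t)-y\rangle\ge0$ for all $(y,\eta)\in\partial\varphi$. By maximal monotonicity, $g(t)\in\partial\varphi(z(t))$. So $z$ is a solution.

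Step 4: Since $h$ is nonincreasing and $\Phi$ is nondecreasing, multiplying \eqref{eq:local} by $\tau^\alpha$ gives
\[
\|t^\alpha g\|_{L^p(\tau/2,\tau)}\le c\,\bigl(\|t^\alpha h\|_{L^p(\tau/8,\tau/4)}+\|t^{\alpha-1}\Phi\|_{L^p(\tau/2,\tau)}+\|t^\alpha f\|_{L^p(\tau/4,\tau)}\bigr)
\]
with $c=c(p,\alpha)$. Summing the $p$-th powers over $\tau=2^{-k}T$, $k\ge0$, proves \eqref{eq:weighted}.

The first inequality in \eqref{eq:trace} is (B3). For the second one, note that for almost all $s\in(0,t)$,
\[
K_\varphi(t,z_0)\le\|z_0-z(s)\|+t\|g(s)\|\le\int_0^t\|\dot z\|\dd r+t\|g(s)\|,
\]
and take the mean over $s$.
\end{proof}

\subsection{Differential-algebraic gradient systems}

The next result extends the existence and $L^2$-regularity statements of \cite[Theorem~6.2]{CRS} to all exponents. The reduction in its proof is due to Chill, Hauer and Kennedy \cite[Theorem~2.9]{CHK}. We include the short argument because we do not assume that $\cE$ has dense range.

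\begin{corollary}\label{cor:DAE}
Let $\cE:Y\to Z$ be a bounded linear operator between Hilbert spaces, and let $\psi:Y\to\R\cup\{\infty\}$ be proper, convex, lower semicontinuous and $\cE$-elliptic. Then $\psi_\cE(z)=\inf\{\psi(x):\cE x=z\}$ is proper, convex and lower semicontinuous on $Z$, with
\begin{equation}\label{eq:red}
D(\psi_\cE)=\cE D(\psi),\qquad\partial\psi_\cE=\{(\cE x,\eta):\cE^*\eta\in\partial\psi(x)\}.
\end{equation}
For $1<p<\infty$, $z_0\in\overline{\cE D(\psi)}$ and $f\in L^1(0,T;Z)\cap L^p_\loc((0,T];Z)$, the system
\[
\cE^*f-\cE^*\ddt\cE x\in\partial\psi(x),\qquad(\cE x)(0)=z_0,
\]
has a solution $x$ such that $z=\cE x$ has all properties stated in Theorem~\ref{thm:abstract} for $\varphi=\psi_\cE$.
\end{corollary}

\begin{proof}
If $\cE x_n$ is bounded and $\psi(x_n)$ is bounded above, then $x_n$ is bounded and has a weakly convergent subsequence. Since $\psi$ is weakly lower semicontinuous, the infimum is attained for $z\in\cE D(\psi)$, and $\psi_\cE$ is lower semicontinuous. Convexity is clear. By attainment, $z$ minimizes $\psi_\cE-\langle\eta,\cdot\rangle$ if and only if $z=\cE x$ for a minimizer $x$ of $\psi-\langle\cE^*\eta,\cdot\rangle$. This is \eqref{eq:red}. Now apply Theorem~\ref{thm:abstract} to $\psi_\cE$, and choose $x(t)$ for almost every $t$ according to \eqref{eq:red}.
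\end{proof}

\section{Back to the Coupled MQS System: $L^p$-Regularity and Optimality}\label{sec:main}

We return to the spaces and operators of Sections~\ref{sec:model}--\ref{sec:energy}. Given $1<p<\infty$ and $\alpha\ge0$, we say that a weak solution has the property $({\rm R}_\alpha)$ if
\begin{equation}\tag{${\rm R}_\alpha$}
\begin{aligned}
t^\alpha\partial_t(\sigma\bm A)&\in L^p(0,T;X),&\qquad t^\alpha\ddt\int_\Omega\chi^\top\bm A\dd\xi&\in L^p(0,T;\R^m),\\
t^\alpha\bm H(\bm A)&\in L^p(0,T;H(\curl,\Omega)),&t^\alpha\bm i&\in L^p(0,T;\R^m).
\end{aligned}
\end{equation}

\begin{theorem}[Existence, uniqueness and maximal $L^p$-regularity]\label{thm:main}
Let Assumptions~\ref{ass:geo} and~\ref{ass:mat} hold, and let $T>0$, $1<p<\infty$ and $\bm v\in L^1(0,T;\R^m)\cap L^p_\loc((0,T];\R^m)$. Then \eqref{eq:MQS} has a unique weak solution $(\bm A,\bm i)$. It has the following properties.
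\begin{enumerate}[a)]
\item For every $\delta\in(0,T)$, the four unweighted functions in $({\rm R}_\alpha)$ are $p$-integrable over $(\delta,T)$. Equation \eqref{eq:field} holds in $L^2(\Omega;\R^3)$ for almost all $t$.
\item Let $P$ be as in \eqref{eq:P}, and let $P_0$ be the same quantity for the solution with initial value $\bm A_0$ and zero voltage. Then $\sqrt{P_0(t)}\le K(t,\bm A_0)/t$ almost everywhere, and
\[
\|\sqrt P\|_p\le\|\sqrt{P_0}\|_p+\frac p{2\sqrt{p-1}}\,\|R^{-1/2}\bm v\|_p .
\]
\item Let $0\le\alpha<1/p'$. Then $({\rm R}_\alpha)$ holds if and only if
\[
t^\alpha\bm v\in L^p(0,T;\R^m)\qquad\text{and}\qquad t^{\alpha-1}K(t,\bm A_0)\in L^p(0,T).
\]
\item Let $\bm v\in L^p(0,T;\R^m)$. Then $({\rm R}_\alpha)$ holds for every $\bm A_0\in X$ if $\alpha>1/p'$, and also if $\alpha=1/p'$ and $p\ge2$. If $\bm A_0\in X_0$ and $p\le2$, then $({\rm R}_0)$ holds.
\item If $p>2$, then $\bm A\in C^{1/2-1/p}([\delta,T];X_0)$ for every $\delta\in(0,T)$. If $({\rm R}_0)$ holds, this is also true for $\delta=0$.
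\end{enumerate}
\end{theorem}

\begin{proof}
Step 1: Existence. By Proposition~\ref{prop:E}, Corollary~\ref{cor:DAE} applies to $\psi=E$. For $\varphi=E_\cE$ it gives
\[
\partial\varphi=\{(\cE\bm F,\eta):(\bm F,\eta)\in\cS\},\qquad K_\varphi(t,\cE\bm A_0)=K(t,\bm A_0).
\]
Since $X_0$ is dense in $X$, the value $z_0=\cE\bm A_0$ lies in the closure of $D(\varphi)=\cE X_0$. Let $z$ solve \eqref{eq:GS} with $f=(0,R^{-1/2}\bm v)$, and write $g=(g_1,g_2)$. For almost all $t$ there is $\bm A(t)$ with $\cE\bm A(t)=z(t)$ and $(\bm A(t),g(t))\in\cS$. By Lemma~\ref{lem:S}, $\bm A(t)\in X_0$ is a continuous function of $(z(t),g(t))\in\partial\varphi$, so $\bm A$ is measurable. Comparison with $(0,0)\in\cS$ gives
\begin{equation}\label{eq:Abound}
\|\bm A\|_{X_0}^2\le c\bigl(\|z\|^2+\langle g,z\rangle\bigr).
\end{equation}
Moreover, $\int_\delta^T\langle g,z\rangle\dd t\le\|f\|_1\sup\|z\|+\frac12\sup\|z\|^2$ for all $\delta>0$. Hence $\bm A\in L^2(0,T;X_0)$. With $\bm i=R^{-1/2}g_2$, the relations \eqref{eq:zfg} hold, so $(\bm A,\bm i)$ is a weak solution. It is unique by Theorem~\ref{thm:unique}.

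Step 2: Proof of a). Split a test field as $\bm C=\bm C_0+\bm C_1$ with $\bm C_0\in X$ and $\bm C_1\in G$. Since $\bm C_1\in H_0(\curl,\Omega)$ is curl-free, we have $\bm C_0\in X_0$. As $\cE^*g\in X$ is orthogonal to $\bm C_1$,
\[
\langle\bm H(\bm A),\nabla\times\bm C\rangle=\langle\bm H(\bm A),\nabla\times\bm C_0\rangle=\langle\cE^*g,\bm C_0\rangle=\langle\cE^*g,\bm C\rangle .
\]
Thus $\nabla\times\bm H(\bm A)=\cE^*g=\chi\bm i-\partial_t(\sigma\bm A)$ in $L^2(\Omega;\R^3)$. Together with \eqref{eq:Abound}, this yields
\[
\|\bm H(\bm A)\|_{H(\curl,\Omega)}\le c'\bigl(\|z\|+\|g\|\bigr).
\]
Now a) follows from $z\in W^{1,p}_\loc((0,T];Z)$. Since $z$ is bounded and $f=\dot z+g$, we also see that
\begin{equation}\label{eq:equiv}
({\rm R}_\alpha)\quad\Longleftrightarrow\quad t^\alpha\dot z,\ t^\alpha g\in L^p(0,T;Z)\quad\Longleftrightarrow\quad t^\alpha f,\ t^\alpha g\in L^p(0,T;Z).
\end{equation}

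Step 3: Proof of b) and c). We have $P=\|g\|^2$ and $P_0=h^2$ almost everywhere, so b) follows from \eqref{eq:sharp} and \eqref{eq:trace}. If the two conditions in c) hold, then the right-hand side of \eqref{eq:weighted} is finite by \eqref{eq:trace} and \eqref{eq:hardy}, and \eqref{eq:equiv} gives $({\rm R}_\alpha)$. Conversely, $({\rm R}_\alpha)$ implies the condition on $\bm v$ by \eqref{eq:equiv}. It implies the condition on $K$ by the second inequality in \eqref{eq:trace} and \eqref{eq:hardy}.

Step 4: Proof of d). By \eqref{eq:hardy} with exponent zero, $t^{-1}\Phi\in L^p(0,T)$. In view of \eqref{eq:weighted} and \eqref{eq:equiv}, it suffices to show that $t^\alpha h\in L^p(0,T)$. For $\alpha>1/p'$ this follows from $t\,h(t)\le\|\cE\bm A_0\|$. For $\alpha=1/p'$ and $p\ge2$, we write $t^{p-1}h^p=(th)^{p-2}\,th^2$ and use (B2). If $\bm A_0\in X_0$, then $h\in L^2(0,T)$ by (B2), which covers $p\le2$.

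Step 5: Proof of e). On the interval in question, $\dot z$ and $g$ are $p$-integrable. For a subinterval $I$ and almost all $s,t\in I$, Lemma~\ref{lem:S} gives
\[
\|\bm A(t)-\bm A(s)\|_{X_0}^2\le c\,\bigl(\|z(t)-z(s)\|+\|g(t)\|+\|g(s)\|\bigr)\,\|z(t)-z(s)\| .
\]
Here $\|z(t)-z(s)\|\le|I|^{1-1/p}\|\dot z\|_{L^p(I)}$, and the mean of $\|g\|$ over $I$ is at most $|I|^{-1/p}\|g\|_{L^p(I)}$. Consequently,
\[
\frac1{|I|^2}\int_I\int_I\|\bm A(t)-\bm A(s)\|_{X_0}^2\dd s\dd t\le c''\,|I|^{1-2/p}
\]
with $c''$ independent of $I$. By Campanato's criterion \cite{Cam}, such a bound implies that $\bm A$ has a representative which is H\"older continuous with exponent $1/2-1/p$.
\end{proof}

\begin{remark}
For $p=2$, part d) gives the properties $({\rm R}_{1/2})$ and $({\rm R}_0)$ which were obtained in \cite[Theorem~7.1]{CRS}. That theorem also states that $t^{1/2}\nabla\times\bm A$ is bounded in $L^2(\Omega;\R^3)$, and that $\nabla\times\bm A$ is bounded if $\bm A_0\in X_0$. By uniqueness, these bounds remain valid whenever $\bm v\in L^p$ with $p\ge2$.
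\end{remark}

We now show that the constant in part b) cannot be lowered, even for linear materials and even if only the winding currents are counted. Consequently, the constant in \eqref{eq:sharp} is optimal as well.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\Omega$ and $\Omega_C$ satisfy Assumption~\ref{ass:geo}, and let $\sigma_C>0$, $T>0$, $1<p<\infty$ and $C<C_p$. Then there are $m\in\mathbb N$, winding functions $\chi_1,\dots,\chi_m\in X$ and $\bm v\in L^\infty(0,T;\R^m)$ such that the solution of \eqref{eq:MQS} with $\nu\equiv1$, $R=I$ and $\bm A_0=0$ satisfies $\|\bm i\|_p>C\|\bm v\|_p$.
\end{theorem}

\begin{proof}
Step 1: Reduction to uncoupled circuits. Let $L_1,\dots,L_m>0$ be given. Choose nonzero, smooth, divergence-free fields $\bm F_k$ with disjoint compact supports in $\Omega_I$. Their curls are nonzero, so we may normalize them by $\|\nabla\times\bm F_k\|^2=L_k$. Put $\chi_k=\nabla\times\nabla\times\bm F_k$. Then $\bm F_k\in X_0$, $\chi_k\in X$, $\sigma\bm F_k=0$ and $\langle\chi_k,\bm F_l\rangle=L_k\delta_{kl}$. Hence the solution of \eqref{eq:MQS} is $\bm A=\sum_ki_k\bm F_k$, where $L_k\ddt i_k+i_k=v_k$ and $i_k(0)=0$. That is,
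\[
i_k(t)=(\cK_kv_k)(t):=\frac1{L_k}\int_0^te^{-(t-s)/L_k}v_k(s)\dd s .
\]
As the $L_k$ are arbitrary, we may rescale time and assume $T=1$.

Step 2: Choice of the voltages. Fix $m$ and a rational number $q\in(0,1)$, and set $a=q^{2/p}$ and $b=q^{2/p'}$, so that $ab=q^2$. Let $n\geq2$ be an integer such that $qn$ is an integer. Call a base-$n$ digit of $t\in[0,1)$ \emph{small} if it is less than $qn$, and let $\ell(t)$ be the number of small digits which precede the first digit that is not small. The digits are independent with respect to Lebesgue measure, so $\{\ell=l\}$ has measure $(1-q)q^l$. For $k=1,\dots,m$ define
\[
v_k=a^{-k/2}\,(b/q)^{\ell-k}\,\one_{\{k\le\ell\le m\}} .
\]
Let $w_k$ be obtained by averaging $v_k$ over the grid intervals $[jn^{-k},(j+1)n^{-k})$. (The map $\bm v\mapsto\bm w$ is the one in Stein's martingale inequality \cite{St}.) Summing a geometric series, we find
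\[
w_k=a^{-k/2}\,\frac{1-q}{1-b}\,\bigl(1-b^{m-k+1}\bigr)\,\one_{\{\ell\ge k\}} .
\]
On $\{\ell=l\}$ with $1\le l\le m$, we therefore have
\[
|\bm v|^2=a^{-l}\sum_{j=0}^{l-1}b^j\le\frac{a^{-l}}{1-b},\qquad
|\bm w|^2\ge a^{-l}\Bigl(\frac{1-q}{1-b}\Bigr)^2\bigl(1-b^{m-l+1}\bigr)^2\,\frac{1-a^l}{1-a},
\]
and $\bm v=0$ elsewhere. Since $a^{-lp/2}=q^{-l}$, integration gives
\[
\frac{\|\bm w\|_p^p}{\|\bm v\|_p^p}\ge\Bigl(\frac{1-q}{\sqrt{(1-a)(1-b)}}\Bigr)^p\;\frac1m\sum_{l=1}^m\bigl(1-b^{m-l+1}\bigr)^p\bigl(1-a^l\bigr)^{p/2}.
\]
The mean on the right tends to $1$ as $m\to\infty$, and
\[
\lim_{q\to1}\frac{1-q}{\sqrt{(1-q^{2/p})(1-q^{2/p'})}}=\frac{\sqrt{pp'}}2=C_p .
\]
We can thus fix $q$ and $m$ such that $\|\bm w\|_p>C\|\bm v\|_p$. Both norms, as well as the suprema of $|\bm v|$ and $|\bm w|$, are independent of $n$.

Step 3: Choice of the inductances. Let $L_k=n^{1/2-k}$. Below, $c$ denotes constants independent of $n$. The function $v_k-w_k$ has mean zero on every grid interval of length $n^{-k}$. Its primitive $U_k$ with $U_k(0)=0$ therefore satisfies $|U_k|\le cn^{-k}$, and integration by parts gives
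\[
|\cK_k(v_k-w_k)|=L_k^{-1}\,|U_k-\cK_kU_k|\le cn^{-1/2}.
\]
Next, $\|\cK_k\one_I-\one_I\|_1\le2L_k$ for every interval $I$, and $\{\ell\ge k\}$ is a union of at most $n^{k-1}$ intervals. Hence
\[
\|\cK_kw_k-w_k\|_1\le cn^{k-1}L_k=cn^{-1/2}.
\]
So $\bm i-\bm w$ tends to zero in $L^1$ as $n\to\infty$. Being uniformly bounded, it also tends to zero in $L^p$. For large $n$ we obtain $\|\bm i\|_p>C\|\bm v\|_p$.
\end{proof}

\begin{remark}[The limiting exponents]
We have $C_p\to\infty$ as $p\to1$ and as $p\to\infty$. By interpolation, Theorem~\ref{thm:opt} therefore rules out an estimate like \eqref{eq:intro} with a universal constant for $p=1$ or $p=\infty$. Proposition~\ref{prop:master} provides substitutes. Let $\bm A_0=0$, so that $h=0$.
\begin{enumerate}[a)]
\item For $\bm v\in L^2(0,T;\R^m)$, the choice $\theta(\rho)=2\rho\one_{(0,M)}(\rho)$ gives the weak-type bound
\[
\bigl|\{t:\sqrt{P(t)}\ge M\}\bigr|\le M^{-1}\|R^{-1/2}\bm v\|_1 .
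\]
\item Let $\mu=\|R^{-1/2}\bm v\|_\infty\in(0,\infty)$, $0<\gamma<1$ and $\beta=2\gamma^2/\mu^2$. For $\theta(\rho)=2\beta\rho e^{\beta\rho^2}\one_{(0,M)}(\rho)$ we have $\Theta(r)=e^{\beta(r\wedge M)^2}-1$ and $\mu\Lambda\le\gamma(\Theta+1)$. Absorbing the last term of \eqref{eq:master} and letting $M\to\infty$, we get
\[
\int_0^T\exp\bigl(2\gamma^2P(t)/\mu^2\bigr)\dd t\le\frac T{1-\gamma}.
\]
\end{enumerate}
\end{remark}

\section{Conclusion}

Gradient systems with a convex energy on a Hilbert space, including differential-algebraic ones, have maximal $L^p$-regularity for all $1<p<\infty$ with the optimal constant $p/(2\sqrt{p-1})$. For the quasilinear coupled MQS model, this gives solvability for $L^p$-voltages, a necessary and sufficient condition on the data for weighted $L^p$-regularity, and H\"older continuity of the vector potential in time for $p>2$. Optimality refers to the class of all devices; for a fixed set of windings a smaller constant may be valid.

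\end{document}
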